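\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[small]{titlesec}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\nA}[1]{\lVert #1\rVert_{\A}}
\newcommand{\ipA}[2]{\langle #1,#2\rangle_{\A}}

\begin{document}

\title{Proper generalized decomposition: Low-rank residuals, near-optimality and sharp convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proper generalized decomposition (PGD) solves a linear equation in a tensor product space by adding one energy-minimizing rank-one term after another. Its speed of convergence is investigated for Sylvester equations and Laplace-like operators, where the known dimension-independent rates are slower than $n^{-1/5}$ after $n$ steps. For two factors it is shown that the residuals satisfy the rank condition which characterizes ADI iterations. A quantitative form of this condition implies that the PGD is near-optimal for every right-hand side: it reaches the accuracy of the best rank-$k$ approximation in a number of steps which exceeds $k$ only by logarithmic factors. For a square-integrable right-hand side of rank $p$ the error decays like $\exp(-c\sqrt{n/p})$, independently of any discretization. For the Poisson equation in $d$ variables with a solution of smoothness $1+r$ we obtain the rate $n^{-r/(d-1)}$. Lower bounds show that the exponents $1/2$ and $r/(d-1)$ cannot be improved by any approximation of rank $n$.
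\end{abstract}

\section{Introduction}
Consider the linear equation
\begin{equation}\label{eq:main}
\A X=F,\qquad \A=\sum_{i=1}^d I\otimes\cdots\otimes A_i\otimes\cdots\otimes I,
\end{equation}
with self-adjoint positive definite matrices or operators $A_i$. For $d=2$ we write $A=A_1$, $B=A_2$, and \eqref{eq:main} becomes the Sylvester equation
\begin{equation}\label{eq:sylv}
AX+XB=F.
\end{equation}
Examples are the Poisson equation on a product domain, its tensor product discretizations, symmetric Lyapunov equations and linear systems with one affine parameter. Errors are measured in the energy norm $\nA{Y}=\langle\A Y,Y\rangle^{1/2}$.

We are interested in approximations of $X$ by short sums of rank-one tensors. The \emph{proper generalized decomposition} (PGD) \cite{ammar,chinesta} builds such a sum greedily,
\begin{equation}\label{eq:pgd}
X_0=0,\qquad X_{n+1}=X_n+W_n,\qquad W_n\in\operatorname*{argmin}_{W=u_1\otimes\cdots\otimes u_d}\nA{X-X_n-W},
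\end{equation}
and never revises an earlier term. The method is widely used in computational mechanics. Its natural benchmark is the best approximation error
\[
\tau_k=\inf\{\nA{X-Y} \mid Y\text{ is a sum of at most $k$ rank-one tensors}\}.
\]
If $d=2$ and $\A$ is the identity, then \eqref{eq:pgd} generates the singular value decomposition and its error equals $\tau_n$. For other operators, three kinds of results are available.

Convergence without a rate was proved for the Poisson equation by Le Bris, Leli\`evre and Maday \cite{lebris} and for abstract problems in \cite{cances,falco}. In finite dimensions the convergence is linear \cite{cances}, but the proven factor depends on the dimension.

The second kind of result treats \eqref{eq:pgd} as a pure greedy algorithm with an arbitrary dictionary. Under a summability condition on $X$ this yields the rate $n^{-1/6}$ \cite{devore,lebris}. The exponent was later raised to $0.182\ldots$ \cite{silnichenko}, which is optimal for general dictionaries \cite{klusowski}. A comparison with best approximation is out of reach for this theory, as the error may be of order $n^{-1/2}$ for a combination of only two dictionary elements \cite{devore}.

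The third kind is structural. For Lyapunov equations with a semidefinite right-hand side the iterates increase monotonically \cite{kressner,breiten}, and stationary points of the energy error are related to $\mathcal H_2$-optimal ADI shifts \cite{bennerbreiten,flagg}. No rates are derived there.

In contrast, $\tau_n$ decays like $\exp(-c\sqrt n)$ for the Poisson equation with a separable right-hand side \cite{dahmen}. Near-optimal ranks are guaranteed for other methods, which recompute or truncate the whole approximation in each step, see \cite{shalev} and the survey \cite{bachmayr}. To our knowledge it has remained open since \cite{lebris} whether the PGD itself comes close to $\tau_n$, even on a square with $F=1$.

Our starting point is an idea of Bertram and Fa{\ss}bender \cite{bertram}. They identify ADI approximate solutions of Riccati and Sylvester equations by a property of the result instead of by an algorithm: the approximation lies in a rational Krylov subspace and its residual has the same rank as the constant term. They read this rank off from a block matrix. It turns out that the PGD iterates for \eqref{eq:sylv} pass this test, although no shifts appear in \eqref{eq:pgd}. A general $F$ is only close to a matrix of low rank, so we replace the rank of the residual by the inertia of a block quadratic form, and show that a greedy step cannot increase the number of negative squares.

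This settles the question for two factors. If the spectra of $A$ and $B$ lie in $[\alpha,4^L\alpha]$ with an integer $L\ge1$, then for every $F$ and all $k\ge1$, $n\ge0$
\begin{equation}\label{eq:intro}
\nA{X-X_n}^2\le 12L\,\tau_k^2+\exp\Big(-\frac{n}{6kL}\Big)\nA{X}^2 .
\end{equation}
With more steps the factor $12L$ can be brought arbitrarily close to one, and unbounded operators are covered as well. For $d\ge3$ we do not obtain a bound like \eqref{eq:intro}, but we determine the exact rate on Sobolev classes.

Section~\ref{sec:steps} describes a single greedy step and its relation to ADI. The bound \eqref{eq:intro} and its consequences are derived in Section~\ref{sec:two}, and Section~\ref{sec:d} treats an arbitrary number of factors. Generalized equations, starting vectors and inexact steps are discussed in Section~\ref{sec:disc}. Section~\ref{sec:concl} concludes the paper.

\subsection{Notation}
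All Hilbert spaces are real and separable, and $A_i\succeq\alpha I$ with $\alpha>0$. By the spectral theorem we may assume that $A_i$ is the multiplication with a function $a_i\ge\alpha$ on a space $L^2(\Omega_i)$. Tensors are then functions on $\Omega_1\times\cdots\times\Omega_d$ and
\[
\ipA{Y}{Z}=\int(a_1+\dots+a_d)\,YZ .
\]
The solution $X$ is any element of the space $\V$ of tensors with finite energy norm. The factors of rank-one tensors are taken from $\V_i=\operatorname{dom}A_i^{1/2}$. Norms and inner products without an index are those of $L^2$, so for matrices $\lVert\cdot\rVert$ is the Frobenius norm. For $d=2$ we write $a,b$ for $a_1,a_2$ and identify tensors with Hilbert--Schmidt operators, such that $u\otimes v=uv^*$. Singular values are ordered decreasingly and padded with zeros. The error and the residual are denoted by $E_n=X-X_n$ and $R_n=\A E_n$.

\section{Greedy steps and their residuals}\label{sec:steps}
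In practice the minimization in \eqref{eq:pgd} is carried out by alternating over the factors, which need not lead to a global minimizer. We therefore work with a larger class of iterations. For $E\in\V$ let
\[
\gamma(E)=\sup\{\ipA{E}{Z}\mid Z\text{ of rank one},\ \nA Z=1\}.
\]

\begin{definition}\label{def:adm}
A step from $E$ to $E'=E-W$ with $W=u_1\otimes\cdots\otimes u_d\ne0$ is \emph{stationary} if
\begin{equation}\label{eq:stat}
\ipA{E'}{u_1\otimes\cdots\otimes u_{i-1}\otimes x\otimes u_{i+1}\otimes\cdots\otimes u_d}=0
\end{equation}
for all $i$ and all $x\in\V_i$. Its \emph{gain} is $g=\nA W$. An iteration $X_0=0$, $X_{n+1}=X_n+W_n$ is \emph{$\omega$-greedy}, $0<\omega\le1$, if all steps are stationary and their gains satisfy $g_n\ge\omega\gamma(E_n)$.
\end{definition}

Minimizers in \eqref{eq:pgd} exist \cite{lebris,falco}. They satisfy \eqref{eq:stat} and reduce the squared error by $\gamma(E_n)^2$, so by \eqref{eq:pyth} below the PGD is $1$-greedy. If $E_n=0$, the iteration stays at $X$ and all our bounds are trivial. We exclude this case from now on.

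\begin{lemma}\label{lem:mono}
Let $P$ be a spectral projector of $A_i$, acting on the $i$-th factor. Then a stationary step satisfies $\nA{PE'}\le\nA{PE}$. Moreover,
\begin{equation}\label{eq:pyth}
\nA{E'}^2=\nA E^2-g^2 .
\end{equation}
\end{lemma}
\begin{proof}
The projector $P$ is orthogonal in the energy inner product and $PW$ is one of the test tensors in \eqref{eq:stat}. Thus $\ipA{PE'}{PW}=\ipA{E'}{PW}=0$, which gives $\nA{PE}^2=\nA{PE'}^2+\nA{PW}^2$. The choice $P=I$ yields \eqref{eq:pyth}.
\end{proof}

Now let $d=2$. We write the new term as $W=\sigma uv^*$ with $\sigma>0$ and $\lVert u\rVert=\lVert v\rVert=1$. With the Rayleigh quotients
\begin{equation}\label{eq:st}
t=\lVert A^{1/2}u\rVert^2,\qquad s=\lVert B^{1/2}v\rVert^2
\end{equation}
the gain is given by $g^2=\sigma^2(s+t)$. The next lemma establishes the connection to \cite{bertram}.

\begin{lemma}\label{lem:adi}
Let $d=2$ and let $R=\A E$ be square-integrable. Then a stationary step satisfies
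\begin{equation}\label{eq:krylov}
\sigma u=(A+sI)^{-1}Rv,\qquad \sigma v=(B+tI)^{-1}R^*u,
\end{equation}
and the new residual is $R'=(I-uu^*)R(I-vv^*)$.
\end{lemma}
\begin{proof}
Condition \eqref{eq:stat} is the weak form of $\sigma(A+sI)u=Rv$ and $\sigma(B+tI)v=R^*u$. In particular $u^*Rv=\sigma(s+t)$. It follows that
\[
AW+WB=Rvv^*+uu^*R-(u^*Rv)\,uv^*,
\]
and subtraction from $R$ proves the claim.
\end{proof}

Hence the factors are produced by shifted solves with the residual, and the rank of the residual never exceeds the rank of $F$. If $R=fh^*$ has rank one, then $f$ is a multiple of $(A+sI)u$ and $h$ is a multiple of $(B+tI)v$. We find
\[
R'=\big((A-tI)(A+sI)^{-1}f\big)\big((B-sI)(B+tI)^{-1}h\big)^*,
\]
which is the residual of one ADI step \cite{bennerli} with the shifts \eqref{eq:st}. For a separable right-hand side the PGD is thus an ADI iteration which selects its own shifts.

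\section{Near-optimality for Sylvester equations}\label{sec:two}
Throughout this section $d=2$. If $X$ is close to a matrix of rank $k$, then $F$ is close to a matrix of rank $2k$, and we would like all residuals to inherit this property. Lemma~\ref{lem:adi} shows that they do so in the Frobenius norm. However, closeness is needed in the dual of the energy norm, where the projectors of Lemma~\ref{lem:adi} are not contractive. We therefore examine the residual at one spectral scale $\theta>0$ at a time. Define the \emph{scaled residual}
\[
S_\theta E=\sqrt\theta\,(A+\theta I)^{-1/2}(AE+EB)(B+\theta I)^{-1/2},
\]
that is, $E$ multiplied with the function $\sqrt\theta\,(a+b)/\sqrt{(a+\theta)(b+\theta)}$. Its singular values are denoted by $\varsigma_i(\theta,E)$. For $x\in\V_1$ set $\lVert x\rVert_\theta=\lVert(A+\theta I)^{1/2}x\rVert$, with inner product $\langle\cdot,\cdot\rangle_\theta$, and use the same symbols with $B$ on $\V_2$. Then
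\begin{equation}\label{eq:bil}
\big\langle S_\theta E,\ (A+\theta I)^{1/2}x\otimes(B+\theta I)^{1/2}y\big\rangle=\sqrt\theta\,\ipA E{x\otimes y}.
\end{equation}
The elementary inequality
\begin{equation}\label{eq:elem}
\theta(a+b)\le(a+\theta)(b+\theta),\qquad a,b\ge0,
\end{equation}
implies $\lVert S_\theta E\rVert\le\nA E$. Applied to the Rayleigh quotients of $x$ and $y$, it gives $\sqrt\theta\,\nA{x\otimes y}\le\lVert x\rVert_\theta\lVert y\rVert_\theta$. Together with \eqref{eq:bil} we obtain
\begin{equation}\label{eq:upper}
\lVert S_\theta E\rVert\le\nA E\qquad\text{and}\qquad\varsigma_1(\theta,E)\le\gamma(E).
\end{equation}

Conversely, few scales suffice to recover the energy norm. For an integer $L\ge1$ let $P_A$ and $P_B$ be the spectral projectors of $A$ and $B$ for the interval $(4^L\alpha,\infty)$, and set
\[
\eta_L(E)^2=\nA{P_AE}^2+\nA{EP_B}^2,\qquad\eta_L=\eta_L(X).
\]
Note that $\eta_L=0$ if both spectra lie in $[\alpha,4^L\alpha]$.

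\begin{lemma}\label{lem:scales}
With $\theta_l=4^l\alpha/2$, every $E\in\V$ satisfies
\[
\nA E^2\le3\sum_{l=1}^L\lVert S_{\theta_l}E\rVert^2+\eta_L(E)^2 .
\]
\end{lemma}
\begin{proof}
Let $a,b\in[\alpha,4^L\alpha]$ and choose $l$ with $4^{l-1}\alpha\le\max(a,b)\le4^l\alpha$. Then $\theta_l\le2\max(a,b)$ and $ab/\theta_l\le2\min(a,b)$, so
\begin{equation}\label{eq:three}
\frac{(a+\theta_l)(b+\theta_l)}{\theta_l}=a+b+\theta_l+\frac{ab}{\theta_l}\le3(a+b).
\end{equation}
Thus the squared multiplier of $S_{\theta_l}$ is at least $(a+b)/3$ at this point. Multiply by $E^2$ and integrate over $\{a,b\le4^L\alpha\}$. The remaining part of $\nA E^2$ is bounded by $\eta_L(E)^2$.
\end{proof}

The following lemma is the quantitative version of the rank condition. It states that, at all scales simultaneously, a step cannot increase any singular value which lies below half of its gain.

\begin{lemma}\label{lem:inertia}
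A stationary step from $E$ to $E'$ with gain $g$ satisfies
\[
\min\{\varsigma_i(\theta,E'),\,g/2\}\le\varsigma_i(\theta,E)\qquad\text{for all }i\ge1,\ \theta>0 .
\]
\end{lemma}
\begin{proof}
For $\lambda>0$ consider the quadratic form
\[
\Q_E(x,y)=\lambda\lVert x\rVert_\theta^2+\lambda\lVert y\rVert_\theta^2+2\sqrt\theta\,\ipA E{x\otimes y}
\]
on $\V_1\times\V_2$. By \eqref{eq:bil} it is congruent to the form of the block operator
\[
\begin{bmatrix}\lambda I&S_\theta E\\(S_\theta E)^*&\lambda I\end{bmatrix}.
\]
Hence the largest dimension of a subspace on which $\Q_E$ is negative definite equals the number of indices $i$ with $\varsigma_i(\theta,E)>\lambda$.

Let $W=\sigma uv^*$ with $s,t$ as in \eqref{eq:st}, and set $\rho=\sigma\sqrt\theta/\lambda$. Abbreviate $\xi=\langle u,x\rangle$, $\zeta=\langle v,y\rangle$ and define the linear map
\[
T(x,y)=(x+\rho\zeta u,\ y+\rho\xi v).
\]
It is the identity on the subspace $\xi=\zeta=0$ and acts as $\left[\begin{smallmatrix}1&\rho\\\rho&1\end{smallmatrix}\right]$ on the span of $(u,0)$ and $(0,v)$. So $T$ is a bijection of $\V_1\times\V_2$ if $\rho\neq1$. By \eqref{eq:stat} the corrections along $u$ and $v$ do not contribute to the last term of $\Q_{E'}$, and we find
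\begin{align*}
\Q_{E'}(T(x,y))={}&\lambda\lVert x\rVert_\theta^2+\lambda\lVert y\rVert_\theta^2+2\sqrt\theta\,\ipA{E'}{x\otimes y}\\
&+2\lambda\rho\big(\zeta\langle x,u\rangle_\theta+\xi\langle y,v\rangle_\theta\big)+\lambda\rho^2\big((t+\theta)\zeta^2+(s+\theta)\xi^2\big).
\end{align*}
On the other hand,
\[
2\sqrt\theta\,\ipA W{x\otimes y}=2\lambda\rho\big(\zeta\langle x,u\rangle_\theta+\xi\langle y,v\rangle_\theta-2\theta\xi\zeta\big).
\]
With $E=E'+W$ these two equations combine to
\begin{equation}\label{eq:congr}
\Q_{E'}(T(x,y))=\Q_E(x,y)+\lambda\rho\Big[\rho\big((t+\theta)\zeta^2+(s+\theta)\xi^2\big)+4\theta\xi\zeta\Big].
\end{equation}
By the inequality of arithmetic and geometric means and by \eqref{eq:elem},
\[
\rho\big((t+\theta)\zeta^2+(s+\theta)\xi^2\big)\ge2\rho\sqrt{\theta(s+t)}\,|\xi\zeta|=2\theta\,\frac g\lambda\,|\xi\zeta| .
\]
The bracket in \eqref{eq:congr} is therefore nonnegative for $\lambda\le g/2$. If in addition $\lambda\ne\sigma\sqrt\theta$, then $T^{-1}$ maps every subspace on which $\Q_{E'}$ is negative definite to one of the same dimension on which $\Q_E$ is negative definite. For these $\lambda$, $\varsigma_i(\theta,E')>\lambda$ thus implies $\varsigma_i(\theta,E)>\lambda$. If the claim were false, a value $\lambda\ne\sigma\sqrt\theta$ strictly between its two sides would contradict this implication.
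\end{proof}

We now apply the lemma along an $\omega$-greedy iteration. The gains need not be monotone. So for a given $n$ let $m\le n$ be an index at which the minimum of $g_0,\dots,g_n$ is attained. As $g_j\ge g_m$ for $j<m$, Lemma~\ref{lem:inertia} shows that $\min\{\varsigma_i(\theta,E_j),g_m/2\}$ does not increase for $j=0,\dots,m$. Hence
\begin{equation}\label{eq:chain}
\min\{\varsigma_i(\theta,E_m),\,g_m/2\}\le\varsigma_i(\theta,X).
\end{equation}
The singular values above $g_m/2$ are controlled by the greedy choice, because \eqref{eq:upper} gives $\varsigma_i(\theta,E_m)\le g_m/\omega$. This implies
\[
\varsigma_i(\theta,E_m)\le\frac2\omega\min\{\varsigma_i(\theta,E_m),\,g_m/2\},
\]
and with \eqref{eq:chain} and $g_m\le g_n$ we arrive at
\begin{equation}\label{eq:both}
\varsigma_i(\theta,E_m)\le\omega^{-1}\min\{g_n,\ 2\varsigma_i(\theta,X)\}.
\end{equation}
For an integer $q\ge1$ set
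\[
\delta_q^2=\sup_{\theta>0}\ \sum_{i>q}\varsigma_i(\theta,X)^2 .
\]
We use the first bound in \eqref{eq:both} for $i\le q$ and the second one for $i>q$. Lemma~\ref{lem:mono} gives $\nA{E_n}\le\nA{E_m}$ and $\eta_L(E_m)\le\eta_L$, so Lemma~\ref{lem:scales} yields
\begin{equation}\label{eq:key}
\nA{E_n}^2\le\frac{3qL}{\omega^2}\,g_n^2+\Delta,\qquad\Delta=\frac{12L}{\omega^2}\,\delta_q^2+\eta_L^2 .
\end{equation}
This holds for every $n$. It is a lower bound for the gain and leads to our main result.

\begin{theorem}\label{thm:main}
Let $d=2$ and $X\in\V$. Every $\omega$-greedy iteration satisfies
\begin{equation}\label{eq:lebesgue}
\nA{E_n}^2\le\frac{12L}{\omega^2}\,\tau_k^2+\eta_L^2+\exp\Big(-\frac{\omega^2n}{6kL}\Big)\nA X^2
\end{equation}
for all integers $k,L\ge1$ and $n\ge0$. If $F$ has rank at most $p\ge1$, then also
\begin{equation}\label{eq:rankp}
\nA{E_n}^2\le\eta_L^2+\exp\Big(-\frac{\omega^2n}{3pL}\Big)\nA X^2 .
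\end{equation}
\end{theorem}
\begin{proof}
From \eqref{eq:pyth} and \eqref{eq:key} we find
\[
\nA{E_{n+1}}^2-\Delta\le\Big(1-\frac{\omega^2}{3qL}\Big)\big(\nA{E_n}^2-\Delta\big),
\]
and therefore $\nA{E_n}^2\le\Delta+\exp(-\omega^2n/(3qL))\nA X^2$. If $Y$ has rank at most $k$, then $S_\theta Y$ has rank at most $2k$. The Schmidt--Eckart--Young theorem and \eqref{eq:upper} give
\[
\sum_{i>2k}\varsigma_i(\theta,X)^2\le\lVert S_\theta(X-Y)\rVert^2\le\nA{X-Y}^2 .
\]
Thus $\delta_{2k}\le\tau_k$, and $q=2k$ proves \eqref{eq:lebesgue}. If $F$ has rank at most $p$, so has $S_\theta X$. Then $\delta_p=0$ and $q=p$ proves \eqref{eq:rankp}.
\end{proof}

\begin{remark}\label{rem:unbounded}
For unbounded operators, or for a bound which is uniform in the mesh size, $L$ is a free parameter. If $F$ is square-integrable, then $X=F/(a+b)$ shows
\begin{equation}\label{eq:eta}
\eta_L^2\le2\cdot4^{-L}\lVert F\rVert^2/\alpha,\qquad\nA X^2\le\lVert F\rVert^2/(2\alpha).
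\end{equation}
Suppose in addition that $\tau_k=O(k^{-r})$ for some $r>0$. For large $n$ choose $L=\lceil r\log_2n\rceil$ and $k=\lfloor\omega^2n/(12rL\ln n)\rfloor$. The last two terms in \eqref{eq:lebesgue} are then $O(n^{-2r})$, and
\[
\nA{E_n}=O\big(n^{-r}(\ln n)^{2r+1/2}\big).
\]
So the PGD reproduces every algebraic rate of best approximation up to logarithms.
\end{remark}

\subsection{Approaching the best approximation error}
The factor $12L$ in \eqref{eq:lebesgue} can be removed by continuing the iteration. We use a comparison argument which is standard for greedy low-rank methods, cf.\ \cite{shalev}. On its own it gives only algebraic decay, but this suffices to gain a logarithmic factor.

\begin{theorem}\label{thm:one}
Let $d=2$, $\omega=1$, $0<\varepsilon\le\nA X$ and $0<\nu\le1$. Let $k,L\ge1$ be integers with $\tau_k\le\varepsilon$ and $\eta_L\le\varepsilon$. Then
\[
\nA{E_n}^2\le\tau_k^2+\nu\varepsilon^2\qquad\text{for all }\ n\ge\frac{14L}{\nu}\Big(k+\Big\lceil12kL\ln\frac{\nA X}{\varepsilon}\Big\rceil\Big).
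\]
\end{theorem}
\begin{proof}
Let $Y$ have rank at most $k$ with $\nA{X-Y}<\nA{E_j}$. The matrix $D=Y-X_j$ is nonzero and has rank at most $k+j$. The terms $D_i$ of its singular value decomposition are orthogonal in both factors, and so they are orthogonal in the energy inner product. Hence
\[
\ipA{E_j}D\le\gamma(E_j)\sum_i\nA{D_i}\le g_j\sqrt{k+j}\,\nA D .
\]
As $E_j-D=X-Y$, we also have
\begin{align*}
2\ipA{E_j}D&=\nA D^2+\nA{E_j}^2-\nA{X-Y}^2\\
&\ge2\nA D\big(\nA{E_j}^2-\nA{X-Y}^2\big)^{1/2}.
\end{align*}
It follows that $(k+j)g_j^2\ge\nA{E_j}^2-\tau_k^2$, an inequality which is trivial if no such $Y$ exists. With \eqref{eq:pyth} we obtain for $n>m$
\[
\nA{E_n}^2-\tau_k^2\le\frac{k+m-1}{k+n-1}\big(\nA{E_m}^2-\tau_k^2\big).
\]
For $m=\lceil12kL\ln(\nA X/\varepsilon)\rceil$, Theorem~\ref{thm:main} gives $\nA{E_m}^2\le14L\varepsilon^2$. The claim follows from the assumption on $n$.
\end{proof}

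\subsection{Right-hand sides of low rank}
For matrices with spectra in $[\alpha,\kappa\alpha]$, $\kappa\ge2$, the bound \eqref{eq:rankp} says that $O(p\ln\kappa\,\ln(1/\varepsilon))$ steps give the relative accuracy $\varepsilon$. This is the order of the rank bound obtained from ADI with optimal Zolotarev shifts \cite{beckermann}. The next theorem removes the dependence on $\kappa$.

\begin{theorem}\label{thm:root}
Let $d=2$ and let $F$ be square-integrable of rank at most $p$. Every $\omega$-greedy iteration satisfies
\[
\nA{E_n}\le\frac{2\lVert F\rVert}{\sqrt\alpha}\,\exp\Big(-\frac\omega3\sqrt{n/p}\Big).
\]
For the equation $-\Delta X=1$ on $(0,\pi)^2$ with zero boundary values there is a constant $c>0$ such that $\tau_n\ge c\exp(-14\sqrt n)$ for all $n\geq 1$.
\end{theorem}
\begin{proof}
For $n=0$ the first claim follows from \eqref{eq:eta}. For $n\ge1$ set $x=\omega\sqrt{n/(3p\ln4)}$ and $L=\lceil x\rceil$. Then
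\[
\frac{\omega^2n}{3pL}\ge\frac{x^2\ln4}{x+1}\ge(x-1)\ln4 ,
\]
so \eqref{eq:rankp} and \eqref{eq:eta} give $\nA{E_n}^2\le4\cdot4^{-x}\lVert F\rVert^2/\alpha$. It remains to note that $x\ln2=\omega\sqrt{n\ln2/(6p)}$ and $\ln2/6>1/9$.

For the lower bound we use the orthonormal sine basis, in which
\[
X_{ij}=\frac{4}{\pi i^2j^2}\cdot\frac{2ij}{i^2+j^2}\qquad\text{for odd }i,j .
\]
For $l=0,\dots,n$ let $i_l$ be the smallest odd integer not less than $4\sqrt n\,e^{l/\sqrt n}$. Rounding changes the logarithm by at most $1/(2\sqrt n)$. Hence $\ln i_{l+1}-\ln i_l\ge1/(2\sqrt n)$ and $i_n\le6\sqrt n\,e^{\sqrt n}$. Consider the positive definite matrix $K$ with entries $K_{lj}=2i_li_j/(i_l^2+i_j^2)$. Cauchy's determinant formula gives
\begin{align*}
(K^{-1})_{ll}&=\prod_{j\ne l}\coth^2\lvert\ln i_l-\ln i_j\rvert\\
&\le\exp\Big(4\int_0^\infty\ln\coth\frac{y}{2\sqrt n}\,dy\Big)=e^{\pi^2\sqrt n}.
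\end{align*}
Thus $\lambda_{\min}(K)\ge e^{-\pi^2\sqrt n}/(n+1)$. The restriction of a matrix of rank at most $n$ to the $n+1$ selected rows and columns is singular. As the energy norm dominates the Frobenius norm here,
\[
\tau_n\ge\frac{4\,\lambda_{\min}(K)}{\pi i_n^4}\ge\frac{4\,e^{-(4+\pi^2)\sqrt n}}{6^4\pi n^2(n+1)} .
\]
The claim follows from $4+\pi^2<14$.
\end{proof}

In this example the PGD error and the best error are therefore both of the form $\exp(-\Theta(\sqrt n))$.

\section{The general case of $d$ factors}\label{sec:d}
For $d\ge3$ the ranks of the unfoldings of the residual may grow, and Lemma~\ref{lem:inertia} is not available. Lemma~\ref{lem:mono} remains valid, though. It says that the error is never less regular than the solution in any single variable. This can take the place of the rank condition.

\begin{lemma}\label{lem:d}
For $i=2,\dots,d$ let $P_i$ be a spectral projector of $A_i$ of finite rank $N_i$. Every $\omega$-greedy iteration satisfies
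\[
\nA{E_n}^2\le\omega^{-2}N_2\cdots N_d\,g_n^2+\sum_{i=2}^d\nA{(I-P_i)X}^2 .
\]
\end{lemma}
\begin{proof}
Let $P=P_2\cdots P_d$. By Lemma~\ref{lem:mono},
\[
\nA{(I-P)E_n}^2\le\sum_{i=2}^d\nA{(I-P_i)E_n}^2\le\sum_{i=2}^d\nA{(I-P_i)X}^2 .
\]
Choose orthonormal eigenvectors of $A_i$ which span the range of $P_i$. Then $PE_n$ is the sum of the energy-orthogonal projections of $E_n$ onto $N_2\cdots N_d$ mutually orthogonal spaces of the form $\V_1\otimes\phi_2\otimes\cdots\otimes\phi_d$, with eigenvectors $\phi_i$. Each such projection $D$ has rank at most one and satisfies $\nA D^2=\ipA{E_n}D\le\gamma(E_n)\nA D$. Thus $\nA D\le g_n/\omega$, and summation completes the proof.
\end{proof}

We apply the lemma to the Dirichlet Laplacian on $(0,\pi)^d$, where each $A_i$ has the simple eigenvalues $j^2$, $j\ge1$. Smoothness is measured by $\lvert X\rvert_{1+r}=\lVert\A^{(1+r)/2}X\rVert$. In particular $\lvert X\rvert_2=\lVert F\rVert$.

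\begin{theorem}\label{thm:sob}
Let $d\ge2$, $r>0$ and let $\A$ be the Dirichlet Laplacian on $(0,\pi)^d$. Every $\omega$-greedy iteration satisfies
\begin{equation}\label{eq:sob}
\nA{E_n}\le\sqrt{2d}\,\Big(\frac{4r}{(d-1)\,\omega^2n}\Big)^{r/(d-1)}\lvert X\rvert_{1+r},\qquad n\ge1 .
\end{equation}
There is a constant $c>0$, depending only on $d$ and $r$, such that for every $n\ge1$ some $X\ne0$ satisfies $\tau_n\ge c\,n^{-r/(d-1)}\lvert X\rvert_{1+r}$.
\end{theorem}
\begin{proof}
Let $M=\lvert X\rvert_{1+r}<\infty$, $z_n=\nA{E_n}^2/(2dM^2)$ and $\mu=(d-1)/(2r)$. In Lemma~\ref{lem:d} take the spectral projectors for $[0,\beta]$ with $\beta=z_n^{-1/r}$. Then $N_2\cdots N_d\le\beta^{(d-1)/2}=z_n^{-\mu}$, and the last sum is at most $dM^2\beta^{-r}=\nA{E_n}^2/2$. Hence $g_n^2\ge\omega^2z_n^\mu\nA{E_n}^2/2$, and \eqref{eq:pyth} yields
\[
z_{n+1}\le z_n\big(1-\omega^2z_n^\mu/2\big).
\]
With $(1-x)^{-\mu}\ge1+\mu x$ we obtain $z_{n+1}^{-\mu}\ge z_n^{-\mu}+\mu\omega^2/2$. Thus $z_n^{-\mu}\ge\mu\omega^2n/2$, which is \eqref{eq:sob}.

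The lower bound follows by a known counting technique, cf.\ \cite{maiorov}; see \cite{bazarkhanov} for related bounds in $L^p$ norms. By Warren's theorem \cite{warren}, $m$ real polynomials of degree at most $d$ in $\ell\le m$ variables attain at most $(4edm/\ell)^\ell$ sign patterns in $\{\pm1\}^m$. Choose $c_d\in(0,1]$ such that $x\ln(4ed/x)<1/8$ for $0<x\le c_d$, and let $N$ be the smallest positive integer with $dn\le c_dN^{d-1}$. The $m=N^d$ entries of an $N\times\cdots\times N$ tensor of rank at most $n$ are polynomials of degree $d$ in $\ell=dnN\le c_dm$ variables. So they attain fewer than $e^{m/8}$ sign patterns.

By Hoeffding's inequality, at most $2^me^{-m/8}$ patterns differ from a given one in at most $m/4$ positions. Hence some $\Xi\in\{\pm1\}^m$ differs from all attained patterns in more than $m/4$ positions. Tensors without zero entries are dense among those of rank at most $n$, so the squared Euclidean distance of $\Xi$ to all tensors of rank at most $n$ is at least $m/4$. Let $X$ have the sine coefficients $\Xi$ at the frequencies $N<j_1,\dots,j_d\le2N$ and zero coefficients elsewhere. Restriction to these frequencies does not increase the rank. Therefore
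\[
\tau_n^2\ge dN^2m/4,\qquad\lvert X\rvert_{1+r}^2\le(4dN^2)^{1+r}m .
\]
The claim follows from $N\le2(dn/c_d)^{1/(d-1)}$.
\end{proof}

For an arbitrary $F\in L^2$ the theorem gives the rate $n^{-1}$ on the square and $n^{-1/2}$ on the cube, without any summability condition on $X$.

\section{Discussion}\label{sec:disc}
We return to $d=2$ and comment on three points which arise when the results are applied to computations.

\subsection{Generalized equations}
Finite element discretizations lead to
\[
K_1XM_2+M_1XK_2=F
\]
with symmetric positive definite matrices $K_i$ and $M_i$. The substitution $\tilde X=M_1^{1/2}XM_2^{1/2}$ gives \eqref{eq:sylv} with $A_i=M_i^{-1/2}K_iM_i^{-1/2}$. It preserves ranks, energy norms and stationarity. So Section~\ref{sec:two} applies to the PGD for the original equation, and no transformation has to be computed. The same holds for parametric systems $(K+zM)x(z)=f(z)$ with positive definite $K$ and $M$ and with $z$ in a compact subinterval of $(0,\infty)$. Here $B$ is the multiplication with $z$.

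\subsection{Starting vectors}
The condition $g_n\ge\omega\gamma(E_n)$ can be met without global optimization. Let both spectra lie in $[\alpha,4^L\alpha]$. Applying \eqref{eq:three} to the Rayleigh quotients of $x$ and $y$ in \eqref{eq:bil} shows
\[
\gamma(E)\le\sqrt3\,\max_{1\le l\le L}\varsigma_1(\theta_l,E).
\]
Take a dominant singular pair of $S_{\theta_l}E$ for the maximizing $l$ and multiply its vectors with $(A+\theta_lI)^{-1/2}$ and $(B+\theta_lI)^{-1/2}$. As in the derivation of \eqref{eq:upper}, the optimally scaled product of the resulting vectors reduces the squared error by at least $\varsigma_1(\theta_l,E)^2$. Every stationary step which is at least as good therefore meets the condition with $\omega=1/\sqrt3$. Only the residual and shifted solves are required to find these starting vectors.

\subsection{Inexact steps}
If the alternating minimization is stopped early, then \eqref{eq:stat} holds only approximately. Assume that $\ipA{E_{j+1}}{W_j}=0$, which is true after each half-step, and that $g_j\ge\omega\gamma(E_j)$. Let $Z_j$ be the energy-orthogonal projection of $E_{j+1}$ onto the closed span of the test tensors in \eqref{eq:stat}. Then the step from $E_j-Z_j$ to $E_{j+1}-Z_j$ is stationary with the same gain.

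Due to \eqref{eq:upper} and Mirsky's inequality \cite{mirsky}, subtraction of $Z_j$ changes the sequence $(\varsigma_i)_i$ by at most $\nA{Z_j}$ in $\ell^2$. Lemma~\ref{lem:inertia} thus holds with an additional term on the right whose $\ell^2$ norm is at most $2\nA{Z_j}$. In the same way Lemma~\ref{lem:mono} gives $\eta_L(E_{j+1})\le\eta_L(E_j)+2\sqrt2\,\nA{Z_j}$. These terms add up in \eqref{eq:chain} and \eqref{eq:key}. With $\Sigma=\sum_{j<n}\nA{Z_j}$, the bound \eqref{eq:lebesgue} therefore remains valid if $\tau_k$ is replaced by $\tau_k+2\Sigma$ and $\eta_L$ by $\eta_L+2\sqrt2\,\Sigma$.

\section{Conclusion}\label{sec:concl}
We have analysed the PGD through the structure of its residuals. For Sylvester equations the residuals obey the rank condition of ADI approximations, and a congruence of block quadratic forms extends this condition to the singular values of scaled residuals. As a consequence the PGD matches best low-rank approximation in the energy norm, for every right-hand side, up to logarithmic factors in the number of terms. For data of finite rank it converges root-exponentially. In any number of variables it preserves the regularity of the solution, which gives the optimal rate on Sobolev classes.

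We do not know whether the logarithmic factors in Theorems~\ref{thm:main} and~\ref{thm:one} are necessary for a general right-hand side. A comparison with $\tau_k$ for individual solutions remains open for three or more factors, and also for operators which are sums of more than two Kronecker products.

\begin{thebibliography}{99}\small
\bibitem{ammar} A. Ammar, B. Mokdad, F. Chinesta, R. Keunings. A new family of solvers for some classes of multidimensional partial differential equations encountered in kinetic theory modeling of complex fluids. \emph{J. Non-Newtonian Fluid Mech.} 139 (2006).
\bibitem{bachmayr} M. Bachmayr. Low-rank tensor methods for partial differential equations. \emph{Acta Numer.} 32 (2023).
\bibitem{bazarkhanov} D. Bazarkhanov, V. Temlyakov. Nonlinear tensor product approximation of functions. \emph{J. Complexity} 31 (2015).
\bibitem{beckermann} B. Beckermann, A. Townsend. On the singular values of matrices with displacement structure. \emph{SIAM J. Matrix Anal. Appl.} 38 (2017).
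\bibitem{bennerbreiten} P. Benner, T. Breiten. On optimality of approximate low rank solutions of large-scale matrix equations. \emph{Systems Control Lett.} 67 (2014).
\bibitem{bennerli} P. Benner, R.-C. Li, N. Truhar. On the ADI method for Sylvester equations. \emph{J. Comput. Appl. Math.} 233 (2009).
\bibitem{bertram} C. Bertram, H. Fa{\ss}bender. Riccati ADI: Existence, uniqueness and new iterative methods. arXiv preprint, April 2020.
\bibitem{breiten} T. Breiten, E. Ringh. Residual-based iterations for the generalized Lyapunov equation. \emph{BIT} 59 (2019).
\bibitem{cances} E. Canc\`es, V. Ehrlacher, T. Leli\`evre. Convergence of a greedy algorithm for high-dimensional convex nonlinear problems. \emph{Math. Models Methods Appl. Sci.} 21 (2011).
\bibitem{chinesta} F. Chinesta, R. Keunings, A. Leygue. \emph{The Proper Generalized Decomposition for Advanced Numerical Simulations.} Springer, 2014.
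\bibitem{dahmen} W. Dahmen, R. DeVore, L. Grasedyck, E. S\"uli. Tensor-sparsity of solutions to high-dimensional elliptic partial differential equations. \emph{Found. Comput. Math.} 16 (2016).
\bibitem{devore} R. DeVore, V. Temlyakov. Some remarks on greedy algorithms. \emph{Adv. Comput. Math.} 5 (1996).
\bibitem{falco} A. Falc\'o, A. Nouy. A proper generalized decomposition for the solution of elliptic problems in abstract form by using a functional Eckart--Young approach. \emph{J. Math. Anal. Appl.} 376 (2011).
\bibitem{flagg} G. Flagg, S. Gugercin. On the ADI method for the Sylvester equation and the optimal-$\mathcal H_2$ points. \emph{Appl. Numer. Math.} 64 (2013).
\bibitem{klusowski} J. Klusowski, J. Siegel. Sharp convergence rates for matching pursuit. arXiv:2307.07679.
\bibitem{kressner} D. Kressner, P. Sirkovi\'c. Truncated low-rank methods for solving general linear matrix equations. \emph{Numer. Linear Algebra Appl.} 22 (2015).
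\bibitem{lebris} C. Le Bris, T. Leli\`evre, Y. Maday. Results and questions on a nonlinear approximation approach for solving high-dimensional partial differential equations. \emph{Constr. Approx.} 30 (2009).
\bibitem{maiorov} V. Maiorov. On best approximation by ridge functions. \emph{J. Approx. Theory} 99 (1999).
\bibitem{mirsky} L. Mirsky. Symmetric gauge functions and unitarily invariant norms. \emph{Quart. J. Math.} 11 (1960).
\bibitem{shalev} S. Shalev-Shwartz, A. Gonen, O. Shamir. Large-scale convex minimization with a low-rank constraint. \emph{Proc. ICML}, 2011.
\bibitem{silnichenko} A. Sil'nichenko. Rate of convergence of greedy algorithms. \emph{Math. Notes} 76 (2004).
\bibitem{warren} H. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133 (1968).
\end{thebibliography}

\end{document}
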